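# Two-cycles in the retrieval region of the synchronous BEG neural network with variable dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-cycles of the synchronous Blume-Emery-Griffiths neural network have been conjectured not to exist in the retrieval region when the network is large. We prove that they do exist. For any pattern activity and any fixed dilution, every valley of the zero-temperature energy landscape contains exponentially many two-cycles, in each of which a positive fraction of the neurons flips. In particular, such cycles lie next to a stored pattern at every sufficiently small extensive loading. They persist for small self-couplings of either sign, and at low temperature the oscillation lasts for an exponentially long time. No replica ansatz is used.

## 1 Introduction

A network with symmetric couplings and deterministic synchronous updating ends in a fixed point or in a cycle of period two [1]. For the Little-Hopfield model, replica theory predicts cycles at sufficiently negative self-coupling [2], and their sensitivity to noise has been examined dynamically [3]. Average numbers of two-cycles are known for Hebbian and for random couplings [4,5]. These averages do not locate the cycles of a typical sample with respect to a stored pattern.

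Bollé and Busquets Blanco [6] derived the replica-symmetric phase diagrams of the synchronous Blume-Emery-Griffiths (BEG) network with variable dilution. Their calculation uses a non-cycle ansatz. They motivated it by simulations without self-coupling, from which they conjectured that no cycles exist in the retrieval region as $N\to\infty$. The recent exact free energy of the Hopfield model [7] does not decide this question, which concerns attractors that need not carry equilibrium weight.

Our aim is to show that this conjecture, as a statement about the attractors of the network, is false. We construct pairs of states that are mapped onto each other with a gap in the local fields. The closest rigorous results concern gapped fixed points of the Sherrington-Kirkpatrick model in zero field. These exist by second-moment calculations [8,9], are hard to find [10] and trap the dynamics [11]. Their annealed number in a field is computed in [12].

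The present construction starts instead from the low-lying states around the pattern. It borrows the multiple-valley picture [13,14], Subag's concentration argument with many orthogonal replicas [15], Ekeland's principle [16] and the stability argument behind the pseudogap [17]. The versions we need are proved below. We use without proof only standard concentration inequalities and norm bounds for random matrices.

The paper is arranged as follows. Section 2 defines the model and states the result. Section 3 shows that a valley contains many low-lying states, each with few weakly stabilized neurons. Section 4 turns these states into two-cycles and treats self-coupling and temperature. Section 5 discusses the scope of the result.

## 2 The model

The neurons take values $\sigma_i\in\{-1,0,1\}$, $i=1,\dots,N$. The patterns $\xi^0=\xi,\xi^1,\dots,\xi^p$, with $p/N\to\alpha>0$, have independent entries. Each entry equals $\pm1$ with probability $a/2$ each and $0$ otherwise, where $0<a<1$. Put $\eta_1^\mu=\xi^\mu$, $\eta_2^\mu=(\xi^\mu)^2-a$, $a_1=a$ and $a_2=a(1-a)$. Powers of vectors are taken componentwise, and $k=1,2$ throughout.

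The *Hebbian network* has couplings

$$J_{k,ij}=\frac{c_{k,ij}}{c_k}\hat J_{k,ij},\qquad \hat J_{k,ij}=\frac1{a_k^2N}\sum_{\mu=0}^p\eta^\mu_{k,i}\eta^\mu_{k,j}\qquad(i\ne j).\tag1$$

The $c_{k,ij}=c_{k,ji}$ are independent Bernoulli variables with fixed mean $c_k\in(0,1]$. The self-couplings $J_{k,ii}=\theta_k$ are zero until Section 4.5.

The local fields are $h_k(\sigma)=J_k\sigma^k$, and we write $h_i=(h_{1,i},h_{2,i})$. All neurons are updated at once. Neuron $i$ takes the value $s$ with probability proportional to $\exp[(sh_{1,i}+s^2h_{2,i})/T]$. At $T=0$ it takes the largest maximizing value.

The *margin* of a value $s$ in a field $f\in\mathbb R^2$ is

$$\Gamma(s,f)=\min_{s'\ne s}\,[(s-s')f_1+(s^2-s'^2)f_2].$$

It is 2-Lipschitz in $f$. Adding $\omega\,(s,s^2-1)$ to $f$, with $\omega\geq0$, raises it by at least $\omega$.

For vectors of any dimension we write $\langle x,y\rangle=N^{-1}\sum_i x_iy_i$ and $|x|^2=\langle x,x\rangle$. The *size* of a set of sites is its cardinality divided by $N$. The distance $d(\sigma,\sigma')$ is the size of the set where the two states differ. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\ell(r)=\log(e/r)$.

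All parameters are fixed before $N\to\infty$, and "whp" means with probability tending to one. The constants $c,C>0$ depend only on $a,c_1,c_2,\alpha$ and the number $b$ introduced below.

Mean-field theory with one condensed pattern treats the remaining disorder as Gaussian. This defines the *Gaussian network*

$$J_k=\frac{\eta_k^0(\eta_k^0)^{\mathsf T}}{a_k^2N}+\frac{\Xi_k^{\mathsf T}\Xi_k-\alpha}{a_k}+\varrho_kW_k,\qquad \varrho_k^2=\frac{\alpha(1-c_k)}{c_ka_k^2}.\tag2$$

Here $\Xi_k$ is a $p\times N$ matrix with independent $\mathcal N(0,1/N)$ entries, and $W_k$ is a GOE matrix with off-diagonal variance $1/N$. The four matrices are independent. For this network let

$$H(\sigma)=\tfrac12\sum_k\langle\sigma^k,J_k\sigma^k\rangle .$$

This is minus the energy per neuron, so low-lying states have large $H$.

**Definition.** A set of states $\Omega$, depending only on $\xi$, is a *valley* if for some $b>0$ the following holds whp. Every $\sigma\in\Omega$ with $H(\sigma)\ge\max_\Omega H-b$ has $|\sigma|^2\ge b$, and all states within distance $b$ of it lie in $\Omega$. It is a *retrieval valley* if, in addition, the overlap $\langle\xi,\sigma\rangle/a$ is bounded below on $\Omega$ by a positive constant.

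A retrieval valley is thus an extensive energy barrier enclosing states correlated with the pattern. This is the property whose range in $\alpha$ is estimated by a zero-temperature replica calculation.

**Theorem.** *(i) Let $\Omega$ be a valley. For every sufficiently small $\delta>0$ there are $r,\theta_0,T_0>0$ such that whp the Hebbian network (1) has the following properties for all $|\theta_k|\le\theta_0$.*

*(a) At $T=0$ it has at least $e^{\delta N}$ distinct two-cycles in $\Omega$. In each of them a fraction between $\delta$ and $3\delta$ of the neurons changes state at every step.*

*(b) There are two balls $B_+,B_-\subset\Omega$ of radius $r$, at distance at least $\delta$ from each other, such that the $T=0$ dynamics maps $B_\pm$ into $B_\mp$. Every initial state in them ends in a two-cycle. For $T\le T_0$, the dynamics started in either ball alternates between them for $e^{rN/12}$ steps with probability at least $1-e^{-rN/12}$.*

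*(ii) There are $\alpha_0,c_0>0$, depending on $a,c_1,c_2$, such that for $\alpha<\alpha_0$ the ball of radius $e^{-c_0/\alpha}$ around $\xi$ is a retrieval valley.*

## 3 Low-lying states in a valley

### 3.1 Preliminary estimates

**Lemma 1.** *Fix $r\in(0,1]$. The following hold whp.*

*(a) In the Gaussian network $\|\Xi_k\|,\|J_k\|\le C$ and $\max_i|J_{k,ii}|=o(1)$. For all real $x,y$ with supports of size at most $r$,*
$$|\langle x,J_ky\rangle|\le C\sqrt{r\ell(r)}\,|x||y|,\qquad \big||\Xi_kx|^2-\alpha|x|^2\big|\le C\sqrt{r\ell(r)}\,|x|^2 .$$
*Here $C$ is uniform in $\alpha\le1$.*

*(b) $|\Xi_kx|\ge c|x|$ for all $x\in\{0,\pm1,\pm2\}^N$.*

*(c) In the Gaussian network, the matrix $B$ with zero diagonal and entries $J_{k,ij}J_{l,ij}-\delta_{kl}\,\alpha/(c_ka_k^2N)$ has $\|B\|=o(1)$. The same holds for $\hat J$, with $c_k$ replaced by 1.*

*(d) In the Hebbian network $|\langle x,J_ky\rangle|\le Cr\sqrt{r\ell(r)}$ for all $x,y\in\{0,\pm1,\pm2\}^N$ with supports of size at most $r$.*

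*Proof.* (a) The first two bounds are standard. For fixed $x$ with $|x|=1$, the quantities $|\Xi_kx|^2-\alpha$ and $\langle x,W_kx\rangle$ exceed $C(\sqrt t+t)$ in modulus with probability at most $2e^{-tN}$. Take $t=Cr\ell(r)$, sum over $1/4$-nets on all supports of size $2r$, and polarize. The condensed pattern contributes at most $Cr|x||y|$.

(b) For fixed $x\neq0$, the probability that $|\Xi_kx|^2\le\epsilon(p/N)|x|^2$ is at most $(e\epsilon)^{p/2}$. For small $\epsilon$ this outweighs the $5^N$ choices of $x$.

(c) Expand $\mathbb E\operatorname{tr}B^4$ over closed walks. Walks with a repeated site contribute $O(1/N)$. On a walk with four distinct sites, the couplings multiplied by $\sqrt N$ converge with all moments to independent centred Gaussians. Each such walk therefore contributes $o(N^{-4})$.

(d) There are at most $e^{Cr\ell(r)N}$ pairs $x,y$. For $\hat J$, apply Bernstein's inequality to the sum over $\mu\ge1$. For $J-\hat J$, condition on the patterns and apply Hoeffding's inequality. By (c), $\sum_{i\ne j\in S}\hat J_{k,ij}^2\le Cr^2N$ for every $S$ of size at most $2r$, which gives the required variance. ∎

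We also use two consequences of rotational invariance.

**(I1)** If $x$ is independent of $\Xi_k$, then $(\Xi_k^{\mathsf T}\Xi_k-\alpha)x$ is $o(1)x$ plus a uniformly oriented vector orthogonal to $x$. On any independently chosen set of sites of positive size, its entries have asymptotically the empirical law $\mathcal N(0,\alpha|x|^2)$. The same holds for $W_kx$, with variance $|x|^2$.

**(I2)** If the choice of $\sigma$ depends on $\Xi_k$ only through $\Xi_k^{\mathsf T}\Xi_k$, then $\Xi_k\sigma^k$ has a uniformly distributed direction.

### 3.2 Tilting and planting

**Lemma 2.** *Let $\mathcal S$ be a finite set with at least $e^{sN}$ elements, and let $X:\mathcal S\to\mathbb R^n$ have diameter at most $\rho$ in the norm $|\cdot|$. Put $\lambda=s/(4\rho^2)$. There is a probability measure $\mu$ on $\mathcal S$, with atoms at most $e^{-sN/2}$ and mean $\bar X=\int X\,d\mu$, such that*

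$$\int e^{N\langle y,X-\bar X\rangle}d\mu\le e^{N|y|^2/2\lambda}\qquad\text{for all }y.\tag3$$

*Proof.* Translate $X$ so that $|X|\le\rho$. Let $\mu$ maximize $\mathrm{Ent}(\nu)+\frac{\lambda N}2|\int X\,d\nu|^2$ over probability measures $\nu$, where Ent is the Shannon entropy. Then $\mu\propto e^{\lambda N\langle\bar X,X\rangle}$, which gives the bound on the atoms. For this $\mu$, maximality can be rewritten as

$$\mathrm{KL}(\nu\|\mu)\ge\tfrac{\lambda N}2\Big|\int X\,d\nu-\bar X\Big|^2 .$$

The Gibbs variational principle now gives (3). ∎

In particular, for $|y|\le C$,

$$\mu\big(|\langle y,X-\bar X\rangle|>\epsilon\big)\le2e^{-c\lambda\epsilon^2N}.\tag4$$

Independent samples of $X-\bar X$ are therefore asymptotically orthogonal, and so are corresponding blocks of their coordinates.

**Lemma 3.** *Let $G$ have independent $\mathcal N(0,1/N)$ entries. Let $M,M'$ be independent copies of a random matrix independent of $G$, with $\mathbb E\,e^{N\operatorname{tr}M^{\mathsf T}M'}\le\Lambda$. If $\Pr(G+M\in\mathcal G)\ge1/2$, then $\Pr(G\in\mathcal G)\ge1/(4\Lambda)$. If $\Lambda\le e^{qN}$ with $q>0$ fixed, then whp $G$ is within Frobenius distance $3\sqrt q$ of $\mathcal G$.*

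*Proof.* The density of $G+M$ with respect to $G$ has second moment at most $\Lambda$, so the first claim is the Cauchy-Schwarz inequality. The second follows from the Gaussian concentration bound $\Pr(G\in\mathcal G)\Pr(\mathrm{dist}(G,\mathcal G)>t)\le e^{-Nt^2/4}$. ∎

### 3.3 The number of low-lying states

From here to the end of Section 4.3 we work in the Gaussian network, with a fixed valley $\Omega$.

We set aside a *pool* $P$ of sites with $\xi_i=0$, of small size $\delta_0$. Let $\Omega_P$ consist of the states in $\Omega$ that vanish on $P$, and put

$$H^*=\max_{\Omega_P}H,\qquad A(E)=\{\sigma\in\Omega_P:\ H(\sigma)\ge H^*-E\}.$$

Switching off the pool changes $H$ by at most $C\sqrt{\delta_0}$. Hence, for small $\delta_0$, every state in $A(b/2)$ has the two properties in the definition of a valley. All estimates below are uniform in $P$.

We call $n=\sigma^2$ the activity vector of $\sigma$. With $\Xi=\Xi_2$, write

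$$H(\sigma)=V(\sigma)+Q(\sigma^2),\qquad Q(x)=\frac{|\Xi x|^2-\alpha|x|^2}{2a_2},$$

so that $V$ is independent of $\Xi$. We first show that a small region cannot hold many low-lying states.

**Lemma 4.** *There is a constant $C_1$ with the following property. For small $E$ and $E^{2/3}/4\le v\le1/8$, whp every set of activity vectors of states in $A(E)$ with mutual distances in $[v,8v]$ has fewer than $e^{sN}$ elements, where $s=C_1Ev^{-2/3}$.*

*Proof.* We may assume $s\le1$. Condition on $V$, and let $V(n)$ be its largest value over $\sigma\in\Omega_P$ with $\sigma^2=n$. For deterministic $m\in[0,1]^N$ and $f\in\mathbb R^N$ set

$$L(n;\Xi)=V(n)+\langle f,n-m\rangle+Q(n-m).$$

When $f=(\Xi^{\mathsf T}\Xi-\alpha)m/a_2$, this equals $V(n)+Q(n)-Q(m)$.

Let $F(\Xi)$ be the maximum of $K^{-1}\sum_jL(n^j;\Xi)$ over $K$-tuples with $|\langle n^j-m,n^l-m\rangle|\le1/K$ for $j\ne l$. The Gram matrix of such a tuple has norm at most 2. Thus $F$ is $C/\sqrt K$-Lipschitz in Frobenius norm on $\{\|\Xi\|\le C\}$. Extend it to all matrices with the same Lipschitz constant. Then

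$$\Pr(|F-\mathbb EF|\ge E/2)\le2e^{-cKE^2N}.\tag5$$

For a number $L_0$, let $\mathcal B(m,f,L_0)$ be the event that all of the following hold:

- $\Xi$ satisfies Lemma 1(a,b), and $F(\Xi)\le L_0+E$.
- There is a set $\mathcal S$ of at least $e^{sN}$ activity vectors, with mutual distances in $[v,8v]$, on which $L\ge L_0-2E$.
- The measure $\mu$ of Lemma 2 for $\mathcal S$ and $X=(n,\Xi n)$ has a barycentre $m^*=\int n\,d\mu$ with $|m^*-m|\le1/K$.

Suppose the conclusion of the lemma fails and $K\ge2/E$. Outside an event of vanishing probability, $\mathcal B$ then occurs for some triple in a fixed $1/K$-net with $(CK)^{2N+1}$ points. Indeed, choose $m$ near $m^*$, $f$ near $(\Xi^{\mathsf T}\Xi-\alpha)m/a_2$ and $L_0$ near $H^*-Q(m)$. It remains to bound $\Pr(\mathcal B)$.

Fix $\Xi\in\mathcal B$, so that $\lambda=cs/v$. Sample $n^1,\dots,n^K$ from $\mu$, with $K\ge3$, and put $x^j=n^j-m^*$ and $u^j=\Xi x^j$. We condition on the following event, whose probability tends to one:

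- the samples are distinct;
- $|\langle x^j,x^l\rangle|$ and $|\langle u^j,u^l\rangle|$ are at most $N^{-1/4}$ for $j\neq l$;
- $|x^j|^2$ and $|u^j|^2$ lie in $[cv,Cv]$.

The lower bounds in the last item exclude at most two points of $\mathcal S$, by separation and Lemma 1(b). Lemma 1(a), applied to the differences $n^j-n^l$, then gives $|u^j|^2-\alpha|x^j|^2=O(v^{4/3})$ for every $j$.

With an independent copy $G$ of $\Xi$, define

$$\Xi'=\sqrt{1-\tau^2}\,\Xi+\tau G+M,\qquad M=\frac\vartheta N\sum_ju^j(x^j)^{\mathsf T},$$

where $\tau=\sqrt E\,v^{-2/3}\le1/2$ and $\vartheta=c\tau\sqrt s/v$. Whp $\|\Xi'\|\le C$, and

$$|\Xi'x^j|^2\ge|u^j|^2+c\vartheta v^2-C\tau^2v^{4/3}\ge|u^j|^2+(c\sqrt{C_1}-C)E .$$

Replacing $m^*$ by $m$ costs $O(1/K)$, and the sampled tuple is admissible in $F$. For large $C_1$ and $K$ we obtain $F(\Xi')\ge L_0+2E$ whp.

Now let $M'$ be an independent copy of $M$. Then

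$$\operatorname{tr}M^{\mathsf T}M'=\vartheta^2\sum_{j,l}\langle u^j,u'^l\rangle\langle x^j,x'^l\rangle\le C\vartheta^2v\sum_j|\Pi(x^j,u^j)|^2,$$

where $\Pi$ projects on the $2K$-dimensional span of the vectors $(x'^l,0)$ and $(0,u'^l)$. Gaussian linearization and (3) give $\int e^{\lambda N|\Pi(X-\bar X)|^2/4}d\mu\le2^K$. If the constant in $\vartheta$ is small, it follows that $\mathbb E\,e^{N\operatorname{tr}M^{\mathsf T}M'/\tau^2}\le2^{K^2+1}$.

Apply Lemma 3 to $M/\tau$ and average over $\Xi\in\mathcal B$. Since $\sqrt{1-\tau^2}\,\Xi+\tau G$ has the law of $\Xi$,

$$\Pr(F\ge L_0+2E)\ge2^{-K^2-3}\Pr(\mathcal B).$$

Also $\Pr(F\le L_0+E)\ge\Pr(\mathcal B)$. One of these two events is covered by (5), so $\Pr(\mathcal B)\le2^{K^2+4}e^{-cKE^2N}$. For large $K$ this outweighs the size of the net. ∎

On the scale of the whole valley, by contrast, low-lying states are abundant.

**Lemma 5.** *There are constants $v_0,c,C>0$ such that, for every small $E$, whp $A(CE)$ contains $e^{cEN}$ states whose activity vectors have mutual distances at least $v_0$.*

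*Proof.* Let $\sigma^*$ maximize $H$ on $\Omega_P$, and let $n^*$ be its activity vector. We first show that $Q(n^*)\ge c$.

Let $\sigma^\circ$ maximize $V$ on $\Omega_P$. By independence, $H(\sigma^\circ)=V(\sigma^\circ)+o(1)$. Since $Q(n^*)\ge H^*-V(\sigma^\circ)$, it suffices to prove $H^*\ge H(\sigma^\circ)+c$. This is clear unless $\sigma^\circ\in A(b/2)$.

In that case $\sigma^\circ$ has at least $bN$ active neurons. On half of them the fields due to $V$ are bounded by a constant. By (I1), at least $cN$ of these satisfy $\sigma_i^\circ h_{1,i}+h_{2,i}\le-1$. Switching off a subset of small size $r$ keeps the state in $\Omega_P$ and raises $H$ by at least $r-Cr\sqrt{r\ell(r)}\ge r/2$. This proves the claim.

Next, let $G$ consist of the first $\lfloor EN\rfloor$ rows of $\Xi$. Let $Q_G(n)=(|Gn|^2-E|n|^2)/(2a_2)$ be their contribution to $Q$. By (I2), $Q_G(n^*)=(E/\alpha)Q(n^*)+o(1)$, which lies in $[cE,CE]$. Hence

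$$|Gn^*|\ge\sqrt E\,(|n^*|+c).\tag6$$

Let $A^0$ be the set of states within $CE$ of the maximum of $H-Q_G$ on $\Omega_P$. This set is independent of $G$. Since $Q_G\ge-CE$ everywhere and $Q_G(n^*)\le CE$, we have $\sigma^*\in A^0\subset A(C'E)$ for suitable constants.

Put $v_j=4^{-j}v_0$, and stop at the first index $J$ with $v_J\le(C'E)^{2/3}$. Choose maximal $v_j$-separated sets of activity vectors of $A^0$, independently of $G$, and write their cardinalities as $e^{s_jN}$. Each point at level $j$ lies within $4v_j$ of a point at level $j-1$. Lemma 4 therefore gives $s_j\le s_{j-1}+CEv_j^{-2/3}$, and so $s_j\le s_0+CEv_j^{-2/3}$.

For $e^{sN}$ vectors $x$ independent of $G$, whp all satisfy $|Gx|\le|x|(\sqrt E+\sqrt{2s}+o(1))$. Write $n^*$ as a point at level 0, plus increments between successive levels, plus a remainder supported on a set of size at most $v_J$. The point at level 0 has norm at most $|n^*|+2\sqrt{v_0}$. We obtain

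$$|Gn^*|\le\sqrt E\,|n^*|+C\sqrt{s_0}+C\sqrt E\,v_0^{1/6}+Cv_J\sqrt{\ell(v_J)}+o(1).$$

The term containing $v_J$ is negligible compared with $\sqrt E$ as $E\to0$. For a small constant $v_0$, comparison with (6) gives $s_0\ge cE$. ∎

### 3.4 Weakly stabilized neurons

Write $\Gamma_i(\sigma)=\Gamma(\sigma_i,h_i(\sigma))$.

**Lemma 6.** *For small $\kappa\le t$, whp there is a set $\mathcal S\subset A(b/2)$ of at least $e^{c\kappa N}$ states whose activity vectors have mutual distances at least $v_0/3$. Every $\sigma\in\mathcal S$ has $\Gamma_i(\sigma)\ge-2\kappa$ for all $i\notin P$, and the set $\{i\notin P:\Gamma_i(\sigma)\le t\}$ has size at most $t^{1.9}$.*

*Proof.* Apply Lemma 5 with $CE=\kappa v_0/3$. Replace each state $\sigma^0$ obtained there by a maximizer $\sigma$ of $H(\cdot)-\kappa\,d(\cdot,\sigma^0)$ on $\Omega_P$. Then $H(\sigma)\ge H(\sigma^0)$ and $d(\sigma,\sigma^0)\le v_0/3$, which gives the separation. Moreover,

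$$H(\sigma')\le H(\sigma)+\kappa\,d(\sigma',\sigma)\qquad\text{for all }\sigma'\in\Omega_P.\tag7$$

Changing a single neuron gives $\Gamma_i\ge-\kappa-o(1)$.

Suppose that a set $S$ of size $t^{1.9}$ outside $P$ has $\Gamma_i\le t$. For $i\in S$, let $s_i'$ attain the minimum in $\Gamma_i$, and put $x_{k,i}=(s_i')^k-\sigma_i^k$. Let $R$ have zero diagonal and entries $R_{ij}=\sum_kx_{k,i}J_{k,ij}x_{k,j}$.

By Lemma 1(a), $|\langle\mathbf 1_S,R\mathbf 1_S\rangle|\le Ct^{2.85}\sqrt{\ell(t)}$. Averaging over subsets, we find $S'\subset S$ of size $t^{1.95}$ with

$$\langle\mathbf 1_{S'},R\mathbf 1_{S'}\rangle\ge-Ct^{2.95}\sqrt{\ell(t)}.\tag8$$

Restrict $R$ to $S'$. Switch each $i\in S'$ to $s_i'$ independently with probability $y_i$, and average (7). This gives

$$\langle y,Ry\rangle\le4t^{2.95}+o(1)\qquad\text{for all }y\in[0,1]^{S'}.\tag9$$

By Lemma 1(a), $\|R\|\le\Lambda:=Ct^{0.975}\sqrt{\ell(t)}$. By Lemma 1(c) and $|x_{1,i}|\ge1$, we have $\operatorname{tr}R^2\ge ct^{3.9}N$. For a standard Gaussian vector $g$ on $S'$, the vector $z=g+Rg/\Lambda$ satisfies

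$$\mathbb E\langle z,Rz\rangle=\frac1N\Big(\frac{2\operatorname{tr}R^2}\Lambda+\frac{\operatorname{tr}R^3}{\Lambda^2}\Big)\ge\frac{ct^{2.925}}{\sqrt{\ell(t)}}.$$

The entries of $z$ have variance at most 4. Clipping them at $\pm\ell(t)$ therefore changes the expectation by at most $C\Lambda t^{1.95}e^{-\ell(t)^2/16}$, which is negligible.

Take $y=(\mathbf 1_{S'}+z_{\rm clip}/\ell(t))/2$. Since $z_{\rm clip}$ has mean zero, (8) gives $\mathbb E\langle y,Ry\rangle\ge ct^{2.925}\ell(t)^{-5/2}$. This contradicts (9) for small $t$. ∎

The family $\mathcal S$ can be chosen using only the disorder outside $P$.

## 4 Appearance and properties of two-cycles

Fix a small $\delta$ and put

$$\ell=\ell(\delta),\quad\delta_0=\delta^{0.99},\quad\kappa=\delta^{0.5},\quad t=\delta^{0.49},\quad\gamma=c_*\sqrt{\delta\ell},$$

where the constant $c_*$ is chosen in Section 4.1.

A pair $(\sigma_+,\sigma_-)$ is a *$(\gamma,\epsilon)$-cycle* if $\Gamma(\sigma_{\mp,i},h_i(\sigma_\pm))\ge\gamma$ for both signs and for all $i$ outside a set of size $\epsilon$.

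We look for such a pair in the class $\mathcal A$ of pairs $\sigma_\pm=\sigma\pm\zeta$ defined by two conditions:

- $\sigma\in\Omega_P$, and the ball of radius $b$ around $\sigma$ lies in $\Omega$;
- $\zeta\in\{0,\pm1\}^N$ is supported on $P$, with $1.9\,\delta\le|\zeta|^2\le2.1\,\delta$.

For these pairs,

$$h_1(\sigma_\pm)=h_1(\sigma)\pm J_1\zeta,\qquad h_2(\sigma_\pm)=h_2(\sigma)+J_2\zeta^2.\tag{10}$$

The construction has three parts. We choose $\zeta$ so that it drives its own reversal. We then select states $\sigma$ whose fields on the pool do not interfere. Finally we stabilize the neurons outside the pool.

### 4.1 An oscillating group of neurons

Let $g_i\in\mathbb R^p$ be the columns of $\Xi_1$. Fix $D_1\subset P$ of size $\delta$, let $e$ be the Euclidean unit vector along $\sum_{i\in D_1}g_i$, and put $z_i=\sqrt N\,g_i\cdot e$. For $i\in P\setminus D_1$ the $z_i$ are independent standard normal variables.

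Define $z_*$ by $\Pr(\mathcal N(0,1)\ge z_*)=\delta/(\delta_0-\delta)$, so that $z_*\asymp\sqrt\ell$. Set

$$D_2=\{i\in P\setminus D_1:z_i\ge z_*\},\qquad D=D_1\cup D_2,\qquad\zeta=\mathbf 1_{D_1}-\mathbf 1_{D_2}.$$

Whp $D_2$ has size $\delta+o(1)$, and the mean $\bar z$ of $z_i$ over $D_2$ lies in $[z_*,z_*+1]$.

Let $g_i^\perp$ be the part of $g_i$ orthogonal to $e$, and let $y=\sum_{i\in D_2}g_i^\perp$. Then

$$\big((\Xi_1^{\mathsf T}\Xi_1-\alpha)\zeta\big)_i=z_i\big(\sqrt{\alpha\delta}-\bar z\delta+o(1)\big)-g_i^\perp\cdot y-\alpha\zeta_i .$$

Independent identically distributed Gaussian vectors, conditioned on their sum, equal their average plus a centred Gaussian fluctuation. This gives the following estimates, with errors understood in root mean square over the set concerned:

- on $D_1$, $z_i=\sqrt{\alpha/\delta}+O(1)$ and $g_i^\perp\cdot y=O(\sqrt\delta)$;
- on $D_2$, $g_i^\perp\cdot y=\alpha+O(\sqrt\delta)$.

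The displayed expression is therefore $-\bar z\sqrt{\alpha\delta}+O(\sqrt\delta)$ on $D_1$, and at least $\frac12z_*\sqrt{\alpha\delta}+O(\sqrt\delta)$ on $D_2$.

The term $W_1\zeta$ is also $O(\sqrt\delta)$ on $D$, since $W_1$ is independent of $\zeta$. The condensed pattern contributes nothing to $J_1$ on $P$. By Chebyshev's inequality, for a small constant $c_*$, whp

$$-\zeta_i(J_1\zeta)_i\ge4\gamma\quad\text{on }D,\text{ outside a set of size }C\delta/\ell.\tag{11}$$

### 4.2 Adjusting the fields on the pool

Let $\mathcal S$ be the family of Lemma 6.

**Lemma 7.** *Whp there are a subfamily $\mathcal S'\subset\mathcal S$ with at least $e^{c\kappa N}$ elements and a set $P'\subset P$ of size at most $\delta^{1.05}$ such that, for all $\sigma\in\mathcal S'$ and $i\in P\setminus P'$,*

$$|h_{1,i}(\sigma)|\le\sqrt\delta,\qquad|h_{2,i}(\sigma)-(2\zeta_i^2-1)|\le\sqrt\delta.\tag{12}$$

*Proof.* We impose the conditions one at a time, in the manner of Talagrand's argument for random half-cubes [18].

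Condition on the disorder outside $P$. Let $\mu$ be the measure of Lemma 2 on $\mathcal S$ for

$$X=(\sigma,\sigma^2,\Xi_1\sigma,\Xi_2\sigma^2),\tag{13}$$

so that $\lambda=c\kappa$.

For $i\in P$, the field $h_{k,i}(\sigma)$ is a bounded signal term plus $N^{-1/2}g_{k,i}\cdot Y_k(\sigma)$. Here $Y_k=(\Xi_k\sigma^k/a_k,\varrho_k\sigma^k)$, with the pool coordinates omitted in the second block, and the $g_{k,i}$ are independent standard Gaussian vectors. By Lemma 1(a,b), $|Y_k|\le C$, and distinct states of $\mathcal S$ have $|Y_k(\sigma)-Y_k(\sigma')|\ge c$.

Reveal the $g_{k,i}$ in succession, taking all those with $k=1$ first. The targets for $k=2$ are then known in advance. We maintain a probability measure $\nu$, initially $\mu$. If the states satisfying the current condition in (12) have $\nu$-mass at least $e^{-C_2\ell^2}$, we condition $\nu$ on them. Otherwise the step fails: we leave $\nu$ unchanged and put $i$ in $P'$. At all times,

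$$\nu\le e^{C\delta_0\ell^2N}\mu.\tag{14}$$

To bound the probability of failure, drop the index $k$. Put $\epsilon=\delta^{0.1}$, $\bar Y=\int Y\,d\mu$ and $y=Y-\bar Y$. Let $e$ be a vector along $\bar Y$ with $|e|=1$, chosen arbitrarily if $\bar Y=0$.

Since $\delta_0\ell^2\ll\lambda\epsilon^2$, the bounds (4) and (14) show that $|\langle y,e\rangle|\le\epsilon$ and $|\langle y,y'\rangle|\le\epsilon$ outside sets of vanishing $\nu$- and $\nu\otimes\nu$-measure. The atoms of $\nu$ tend to zero, and all states but at most one have $|y|\ge c$. Discard the exceptional single states.

Condition on the standard normal variable $N^{-1/2}g\cdot e$, which is bounded by $\ell$ except with probability less than $\epsilon$. The remaining parts of the fields are Gaussian with variances in $[c,C]$. For all but a vanishing proportion of pairs their correlations are $O(\epsilon)$.

Each state needs its Gaussian variable to fall in an interval of length $2\sqrt\delta$ within $C\ell$ of the origin. This has probability at least $e^{-C\ell^2}$. On such intervals, the bivariate normal density is $1+O(\epsilon\ell^2)$ times the product of its marginals.

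Let $Z$ be the $\nu$-average of the indicator of the condition divided by its probability. Then $\mathbb EZ=1$ and $\operatorname{Var}Z\le C\epsilon\ell^2+o(1)$. For large $C_2$, a step therefore fails with conditional probability at most $C\epsilon\ell^2$.

By Azuma's inequality, whp $P'$ has size at most $C\epsilon\ell^2\delta_0\le\delta^{1.05}$. Let $\mathcal S'$ be the support of the final measure. Its cardinality is at least $e^{c\kappa N}$, by (14) and the bound on the atoms of $\mu$. ∎

Let $\chi_i$ be the Euclidean length of $((J_1\zeta)_i,(J_2\zeta^2)_i)$. By Lemma 1(a), $\chi_i\le1/4$ on $P$ outside a set of size $C\delta_0\delta\ell$.

Combine this with (10)–(12). On $D$ the second field exceeds $1/2$, and the first field reverses the neuron with strength at least $3\gamma$. On $P\setminus D$ the value $0$ is strongly preferred. Hence, for every $\sigma\in\mathcal S'$, the pair $\sigma\pm\zeta$ has margins at least $3\gamma$ on $P$, outside a set of size $C\delta/\ell$.

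### 4.3 Opening a gap

**Proposition 8.** *Whp the Gaussian network has a $(\gamma,C\delta/\ell)$-cycle in $\mathcal A$.*

*Proof.* For $\sigma\in\mathcal S'$ and $i\notin P$, put

$$\omega_i=\max\{0,\,3\gamma+2\chi_i-\Gamma_i(\sigma)\},\qquad(w_{1,i},w_{2,i})=\omega_i\,(\sigma_i,\sigma_i^2-1).$$

Put $w_k=0$ on $P$. If $w_k$ were added to $h_k$, the pair $\sigma\pm\zeta$ would be a $(3\gamma,C\delta/\ell)$-cycle.

The required correction is small. If $\omega_i>0$, then $\Gamma_i\le t$ or $\chi_i>t/4$. By Lemma 1(a), the second possibility occurs on a set of size less than $\delta$. Lemma 6 then bounds the size of the support by $n_0=2\delta^{0.931}$. Since $\omega_i\le t+2\chi_i$,

$$|w|^2\le Cn_0(t^2+\delta\ell)\le\delta^{1.9}.$$

Condition on all the disorder. Apply Lemma 2 to $\mathcal S'$ with the map (13), obtaining $\mu'$ with $\lambda=c\kappa$. Sample $\sigma$ from $\mu'$, and put $u_k=\Xi_k\sigma^k$ and $y_k=u_k-\int u_k\,d\mu'$. After discarding at most two states, we have $|y_k|\ge c$.

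With independent Gaussian matrices $G_k$ distributed as $\Xi_k$, and with $\tau=\delta^{0.52}$, define

$$\Xi_k'=\sqrt{1-\tau^2}\,\Xi_k+\tau G_k+M_k,\qquad M_k=\frac{a_k\,y_kw_k^{\mathsf T}}{N|y_k|^2}.$$

By (4), $\langle y_k,u_k\rangle=|y_k|^2+o(1)$ whp, so $M_k^{\mathsf T}u_k=a_kw_k+o(1)$. Also $\|M_k\|\le C|w|$ and $|M_k\sigma^k|\le C|w|\sqrt{n_0}$. Expanding the product gives

$$(\Xi_k'^{\mathsf T}\Xi_k'-\Xi_k^{\mathsf T}\Xi_k)\,\sigma_\pm^k=a_kw_k+\tau\big(\Xi_k^{\mathsf T}G_k\sigma^k+G_k^{\mathsf T}u_k\big)+\mathcal R,$$

where

$$|\mathcal R|\le C\big(\tau^2+\tau|w|+|w|^2+|w|\sqrt{n_0}+(\tau+|w|)|\zeta|\big)+o(1)\le C\delta^{1.02}.$$

The remainder changes a field by more than $\gamma/10$ only on a set of size $C\delta^{1.04}$. The middle term has centred Gaussian entries of variance at most $C\tau^2$, and $\tau/\gamma\le\delta^{0.02}$. By Markov's inequality, with probability at least $3/4$ it changes a field by more than $\gamma/10$ only on a set of size $\delta^2$.

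Let $\mathcal G$ be the set of pairs $(G_1,G_2)$, with operator norms at most $C$, for which the network built from $\sqrt{1-\tau^2}\,\Xi_k+\tau G_k$ has a $(2\gamma,C\delta/\ell)$-cycle in $\mathcal A$. We have shown that $\Pr(G+M/\tau\in\mathcal G)\ge1/2$.

For two independent samples,

$$\sum_k\operatorname{tr}M_k^{\mathsf T}M_k'\le C\delta^{1.9}\sum_k|\langle y_k,y_k'\rangle| .$$

By (3), therefore,

$$\mathbb E\exp\Big(\frac N{\tau^2}\sum_k\operatorname{tr}M_k^{\mathsf T}M_k'\Big)\le C\exp\Big(\frac{CN\delta^{3.8}}{\tau^4\kappa}\Big)\le e^{\delta^{1.2}N}.$$

By Lemma 3, whp $G$ itself lies within Frobenius distance $3\delta^{0.6}$ of $\mathcal G$. Passing from a nearby point of $\mathcal G$ to $G$ changes the fields of any state by at most $C\tau\delta^{0.6}=C\delta^{1.12}$ in the norm $|\cdot|$. This lowers a margin by more than $\gamma$ only on a set of size $C\delta^{1.24}$.

Thus the network built from $\sqrt{1-\tau^2}\,\Xi_k+\tau G_k$ has the required cycle whp. That network has the law (2). ∎

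### 4.4 Discrete patterns and dilution

**Proposition 9.** *Whp the Hebbian network has a $(\gamma/2,C\delta/\ell)$-cycle in $\mathcal A$.*

*Proof.* Choose $\varphi(s,f)\in[0,1]$, smooth in $f$ with bounded derivatives, equal to 0 where $\Gamma(s,f)\ge\gamma$ and to 1 where $\Gamma(s,f)\le\gamma/2$. On $\mathcal A$ define

$$\Phi=\frac1N\sum_{i,\pm}\varphi\big(\sigma_{\mp,i},h_i(\sigma_\pm)\big).$$

It suffices to transfer the bound $\min\Phi\le C\delta/\ell$ from (2) to (1), with an arbitrarily small loss. Diagonal couplings of order $o(1)$ are immaterial. In this proof, constants may also depend on $\delta$ and on the auxiliary parameters.

We use Lindeberg's method [19]. For a function $\Psi$ on a set of at most $e^{CN}$ points, the quantity

$$F=-\frac1{\beta N}\log\sum e^{-\beta N\Psi}$$

approximates $\min\Psi$ within $C/\beta$. It is enough to compare $\mathbb E\,\psi(F)$ in the two ensembles, for smooth step functions $\psi$.

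*Patterns.* We first replace the entries of $\Xi_k$ by $\eta^\mu_{k,i}/\sqrt{a_kN}$, keeping $W_k$. Since $\mathbb E\,\eta_1\eta_2=0$, each pair of entries keeps its mean and covariance.

Introduce four auxiliary vectors $u_{k,\pm}$, with entries on a grid of mesh $1/L$ in $[-L,L]$. Let $\tilde\Phi$ be $\Phi$ with $\Xi_k^{\mathsf T}\Xi_k\sigma_\pm^k$ replaced by $\Xi_k^{\mathsf T}u_{k,\pm}$, and set

$$\Psi=\tilde\Phi+\Lambda\sum_{k,\pm}|u_{k,\pm}-\Xi_k\sigma_\pm^k|^2.$$

In both ensembles, whp $\Phi\le\Psi+C/\Lambda$, with $C$ independent of $\Lambda$ and $L$. In the Gaussian ensemble, apply (I2) to a minimizer of $\Phi$ and round $\Xi_k\sigma_\pm^k$ to the grid. This shows that $\min\Psi\le\min\Phi+o_L(1)$ whp, where $o_L(1)\to0$ as $L\to\infty$.

Let $Z_\mu$ be the Euclidean length of the four-vector $\big((u_{k,\pm}-\Xi_k\sigma_\pm^k)_\mu\big)_{k,\pm}$. Third derivatives of $\psi(F)$ in the entries with index $(\mu,i)$ are bounded by $CN^{-1}[1+Z_\mu^3]$, where $[\,\cdot\,]$ is the Gibbs average associated with $F$. The total replacement error is thus $O(N^{-1/2})$, provided that $\mathbb E[Z_\mu^6]$ stays bounded along the replacement.

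To check this, let $[\,\cdot\,]_0$ be the Gibbs average with row $\mu$ deleted from both terms of $\Psi$. Restoring the row multiplies the weight by $e^{U-\beta\Lambda Z_\mu^2}$. Here $|U|$ is at most the modulus of a linear form in the row with bounded coefficients, plus $C\sum_{k,i}\Xi_{k,\mu i}^2$.

The factor $e^{-\beta\Lambda Z_\mu^2}$ decreases with $Z_\mu$, so dropping it can only raise the average of $Z_\mu^6$. By Jensen's inequality,

$$[Z_\mu^6]\le[Z_\mu^6e^U]_0\,[e^{-U}]_0 .$$

The row is independent of $[\,\cdot\,]_0$ and has centred sub-Gaussian entries of order $N^{-1/2}$. Hölder's inequality therefore bounds the expectation of the right-hand side. We conclude that the bound on $\min\Phi$ holds for the couplings $\hat J_k+\varrho_kW_k$.

*Dilution.* Now condition on the patterns and take $\Psi=\Phi$. The first three derivatives of $\psi(F)$ in a coupling are $O(1/N)$. We may therefore replace $(c_{k,ij}/c_k-1)\hat J_{k,ij}$ by a centred Gaussian of the same variance, at a total cost $O(N^{-1}\sum|\hat J_{k,ij}|^3)=O(N^{-1/2})$.

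Next interpolate these variances to $\varrho_k^2/N$. The matrix of variance differences has operator norm $o(1)$, by Lemma 1(c). Up to $O(N^{-2})$, the second derivative of $\psi(F)$ in $J_{k,ij}$ is $N^{-1}$ times a one- or two-replica Gibbs average of a bounded number of products $x_iy_j$ with bounded factors. The Gaussian interpolation formula thus gives a total change $o(1)$. ∎

### 4.5 Trapping, self-coupling and temperature

We now prove part (i) of the theorem. The contraction argument is of the type used in [20,21,11].

Take the pair of Proposition 9, and let $B_\pm$ be the balls of radius $r=c'\delta$ around $\sigma_\pm$, with a small constant $c'\le1/4$. For small $\delta$ these balls lie in $\Omega$ and are at distance at least $\delta$. Also $C\delta/\ell\le r/4$.

For $\sigma\in B_+$ let

$$S=\{i:\ \Gamma(\sigma_{-,i},h_i(\sigma))<\gamma/4\}.$$

Suppose that $S$ has size greater than $r/2$. Then $h_i(\sigma)$ and $h_i(\sigma_+)$ differ by at least $\gamma/8$ on a set of size $r/4$. For one value of $k$, the entries of $J_k(\sigma^k-\sigma_+^k)$ therefore exceed $\gamma/12$ in modulus on a set of size $r/8$.

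Testing against the signs of these entries, Lemma 1(d) gives $\gamma\le C\sqrt{r\ell(r)}$. Since $\gamma=c_*\sqrt{\delta\ell}$, this is impossible for small $c'$. Hence $S$ has size at most $r/2$, and the same holds with the two signs exchanged.

Self-couplings with $|\theta_k|\le\theta_0=\gamma/24$ change a margin by less than $\gamma/8$. Outside $S$ all margins thus remain at least $\gamma/8$. In particular, the $T=0$ dynamics maps $B_\pm$ into $B_\mp$.

For completeness we recall why a trajectory ends with period at most two [1]. By symmetry of the couplings, $\sum_k\langle\sigma(t+1)^k,J_k\sigma(t)^k\rangle$ is nondecreasing in time, so it is constant on a periodic orbit. There $\sigma_i(t)$ is a maximizing value in the field $h_i(\sigma(t+1))$. The tie rule gives $\sigma_i(t+2)\ge\sigma_i(t)$, and periodicity forces equality.

As $B_+$ and $B_-$ are disjoint, the period is exactly two. The flipping set has size between $\delta$ and $3\delta$, and at least $\delta N$ of its sites lie in $P$.

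At temperature $T$, each neuron outside $S$ misses its preferred value independently with probability at most $2e^{-\gamma/8T}$. Choose $T_0$ so that this is at most $r/8$. The probability of more than $rN/2$ errors in one step is then at most $(e/4)^{rN/2}\le e^{-rN/6}$. A union bound over time proves (b).

To count the cycles, choose $P$ uniformly among the subsets of size $\delta_0$ of $\{i:\xi_i=0\}$. Our estimates are uniform in $P$, so by Markov's inequality whp at least half of all pools give a cycle as above. A given flipping set of size at most $3\delta$ has $\delta N$ sites in $P$ with probability at most

$$2^{3\delta N}\Big(\frac{2\delta_0}{1-a}\Big)^{\delta N}\le e^{-2\delta N}.$$

There are therefore at least $e^{\delta N}$ distinct cycles. This proves (a). ∎

### 4.6 Small loading

It remains to prove (ii). The barrier estimate is similar to Newman's [20]. In this subsection constants are uniform in $\alpha\le1$.

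In the state $\xi$, the condensed pattern produces the fields $(\xi_i/a,\ \eta^0_{2,i}/a_2)+o(1)$. Their margin is $2/a$ on active sites and $1/(1-a)$ on inactive sites, and both values exceed 1.

By (I1), each noise contribution to the fields has an asymptotically centred Gaussian empirical law of variance at most $C\alpha$. Its absolute sum over any set of size $r_0$ is therefore at most $Cr_0\sqrt{\alpha\ell(r_0)}\,N$.

Together with Lemma 1(a), this shows that whp all states with $r_0/4\le d(\sigma,\xi)\le r_0$ satisfy

$$H(\sigma)-H(\xi)\le r_0\Big[-\tfrac14+C\sqrt{\alpha\ell(r_0)}+C\sqrt{r_0\ell(r_0)}\Big]+o(1).$$

Take $r_0=e^{-c_0/\alpha}$, so that $\alpha\ell(r_0)=\alpha+c_0$. For small $c_0$ and $\alpha$ the right-hand side is below $-r_0/8$. The ball of radius $r_0$ around $\xi$ is then a valley with $b=r_0/9$. Its states have overlap at least $1-2r_0/a-o(1)$ with $\xi$, so it is a retrieval valley. ∎

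## 5 Concluding remarks

Two-cycles of the synchronous BEG network are not confined to the spin-glass phase. They occur in every retrieval valley, for full connectivity as well as for any fixed dilution of the two types of couplings. On these cycles the cycle parameter of [6],

$$\Delta=\frac1N\sum_i\big(\sigma_i(t)-\sigma_i(t-1)\big)^2,$$

is at least $\delta>0$ in the thermodynamic limit. No negative self-coupling is needed, and a sufficiently small positive one does not remove them.

The result has three limitations.

1. We have verified the existence of a retrieval valley only for $\alpha<\alpha_0$. Part (i) applies wherever such a valley exists, but we do not prove that this range reaches the replica-symmetric capacity, which is about $0.091$ for uniform patterns and full connectivity [6]. Extreme dilution, $c_k\to0$, is not covered.

2. We do not show that a typical noisy version of the pattern flows to one of these cycles. The hardness of finding gapped states in related models [10] suggests that the particular attractors constructed here are rarely reached. At small loading their flipping fraction is also exponentially small in $1/\alpha$. There is thus no conflict with the simulations of [6], which used $N\le7000$.

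3. We make no claim that the cycles carry equilibrium weight. The non-cycle ansatz may still describe the equilibrium order parameters, but it cannot be justified by an absence of cycles from the retrieval region.
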